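# AN INEQUALITY FOR DOUBLY TRANSITIVE MODULES OVER FINITE FIELDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $M$ be a nonzero submodule of dimension $d$ in a doubly transitive permutation module, or monomial module, of dimension $n$ over a fixed finite field. We prove that unless $M$ is an extended generalized quadratic residue code, it contains a nonzero vector whose support has size $O(n\log(2n/d)/\log n)$. The BCH codes show that this is best possible up to the constant. It follows that in odd characteristic, no asymptotically good family of linear codes admits doubly transitive permutation groups. Over any finite field, a good family with doubly transitive monomial groups exists if and only if there is one among the extended quadratic residue codes associated with primes.

## 1. Introduction.

We begin with an observation of Goldstein, Guralnick and Isaacs [8]. Let $S$ be a set of size $n$, let $F$ be a field, and let $F[S]$ be the $F$-space with basis $S$. For a nonzero subspace $M$, write $d=\dim M$, and let $t=t(M)$ be the smallest size of the support of a nonzero vector in $M$.

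**LEMMA A (Goldstein, Guralnick and Isaacs).** *If $M$ is a nonzero submodule of a transitive permutation module $F[S]$, then $t\le n+1-d$. Equality holds if $n$ is prime and $F$ has characteristic $0$.*

The equality is a form of Chebotarëv's theorem on roots of unity. Section 8 of [8] asks what else can be said about $t(M)$, with finite fields particularly in mind, and it also proposes the study of monomial modules. We address both matters for doubly transitive groups.

When $F$ is finite, $M$ is a linear code and $t$ is its minimum distance. A family of codes over $F$ with $n\to\infty$ is **good** if $d/n$ and $t/n$ are bounded away from $0$. How much symmetry can a good family have? Transitive groups are possible, by work of Bazzi and Mitter [1], Stichtenoth [21], and Kaufman and Lubotzky [15]. For transitive cyclic groups the question is an old open problem, which Evra, Kowalski and Lubotzky [7] have related to Chebotarëv's theorem.

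Doubly transitive groups are of special interest, because double transitivity alone forces a family of codes to achieve capacity on the erasure channel under bitwise decoding [16]. (See [11] for a survey of such codes.) Kasami [13] proved that codes invariant under $AGL(1,n)$ in its natural characteristic cannot be good, and Berlekamp [2] found the asymptotic minimum distance of the binary BCH codes. Mortimer [20] studied the reducibility of doubly transitive permutation modules. Recently, Deng, Feng and Vasil'ev [6] used his work to study the extreme case $t=n+1-d$. Our result is a bound for all doubly transitive groups and all dimensions.

A **monomial group** on $F[S]$ is a group $\Gamma$ of invertible linear maps that permute the lines $Fs$ for $s\in S$. We call $\Gamma$ doubly transitive if the permutation group that it induces on $S$ is doubly transitive.

One family of submodules must be set aside. Let $K$ be the algebraic closure of $F$, and write $KM$ for the $K$-span of $M$. Suppose that $S=GF(Q)\cup\{\infty\}$, where $Q$ is odd and prime to the characteristic of $F$. We call $M$ a **quadratic residue module** if, after the basis vectors are rescaled, $KM$ is spanned by the all-ones vector and the vectors
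$$\sum_{x\in GF(Q)}\psi(ax)\,s_x\qquad(a\text{ a nonzero square}).$$
Here $s_x$ is the basis vector at $x$, and $\psi$ is a fixed nontrivial additive character with values in $K$. These modules are the extended generalized quadratic residue codes, and they have dimension $n/2$.

**THEOREM B.** *For each finite field $F$ there is a constant $C$ with the following property. Let $M$ be a nonzero submodule for a doubly transitive monomial group on $F[S]$. Then either*
$$t\ \le\ C\,\frac{n\,\log(2n/d)}{\log n},\tag{$*$}$$
*or else $M$ is a quadratic residue module and the group induced on $S$ has socle $PSL(2,Q)$.*

For permutation modules in odd characteristic, there is no exception.

**COROLLARY C.** *If $F$ is a finite field of odd characteristic, then $(*)$ holds for every nonzero submodule of every doubly transitive permutation module over $F$. In particular, no family of such submodules is good.*

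In general, the existence of good doubly transitive codes depends on a single classical sequence.

**THEOREM D.** *Let $F$ be a finite field. There is a good family of codes over $F$ with doubly transitive monomial groups if and only if there is a good family of extended quadratic residue codes over $F$ whose lengths are $\ell+1$ for primes $\ell$.*

We do not decide whether quadratic residue codes are good. Apart from them, however, no doubly transitive code of rate bounded away from $0$ and $1$ improves on the order of magnitude attained by the extended BCH codes. We include the standard calculation showing that $(*)$ is sharp.

**LEMMA E.** *Let $|F|=q$ and $n=q^k$, and suppose that $q\le q^j\le k$. Then the permutation module of $AGL(1,n)$ over $F$ has a submodule with $t>n/q^j$ and $\log(2n/d)\le 3k/q^j$.*

**Proof.** Consider the functions $x^u$ on $GF(n)$, where $0\le u<n$ and the $k$ digits of $u$ in base $q$, read cyclically, contain no run of $j$ digits equal to $q-1$. Their $K$-span is invariant under affine substitutions, by the binomial theorem. It is also invariant under taking $q$th powers, and so it has the form $KM$. Each exponent is less than $n-n/q^j$, and thus $t>n/q^j$. By Harris's inequality for decreasing events, $d/n\ge(1-q^{-j})^k\ge\exp(-2k/q^j)$. ∎

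The main step toward Theorem B is an estimate for the affine line, which is proved in Section 3 without the classification of finite simple groups. In Section 4 we transfer it to all of the groups having a natural characteristic equal to that of $F$. The remaining groups are treated in Sections 5 and 6, and the quadratic residue modules in Section 7.

## 2. Reductions.

From now on, $F$ is a fixed field of order $q=p^f$, where $p$ is prime. The letters $c$ and $C$ denote positive constants that depend only on $F$ and may change from line to line. Groups act on the right. A **relation** is a nonzero linear equation in the coordinates that holds throughout $M$.

**(2.1) LEMMA.** *In the situation of Theorem B, the following hold.*

(a) *Replacing $M$ by $KM$ changes neither $t$ nor $d$.*

(b) *If $X\subseteq S$, the projection of $M$ to $F[X]$ has dimension at least $d|X|/n$.*

(c) *If some relation involves at most two coordinates, then $d=1$.*

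(d) *If $td\le Cn^{2-c}$, then $(*)$ holds.*

**Proof.** Part (a) is contained in Lemmas 6.2 and 8.1 of [8]. For (b), choose $d$ coordinates that are independent on $M$. Every translate of this set is also independent, and the translates meet $X$ in $d|X|/n$ points on average.

In (c), no coordinate vanishes on $M$, so two of them are proportional. By double transitivity, all of them are. In (d), one of $t$ and $d$ is at most $\sqrt C\,n^{1-c/2}$. If it is $t$, we are done. If it is $d$, then $\log(2n/d)/\log n$ is bounded below, and we use $t\le n$. ∎

Adjoin the scalars to $\Gamma$, and let $G$ be the group induced on $S$. Suppose that the kernel of $\Gamma\to G$ contains a nonscalar element. Since $G$ is primitive, this kernel then acts on the lines $Fs$ by pairwise distinct characters, and so $t=1$. We can therefore assume that $\Gamma$ is a central extension of $G$ by $F^\times$.

We can also assume that $n$ is large. The classification of doubly transitive groups (see [4] and the appendix to [19]) then leaves two types.

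In the **affine** type, $G=VH$, where $V$ is a regular elementary abelian normal subgroup and $H$ is a point stabilizer. Either $H\subseteq\Gamma L(1,n)$, or $H$ has a normal subgroup $SL(m,Q)$, $Sp(2m,Q)$ or $G_2(Q)$ for which $V$ is the natural module. In the last case, $Q$ is even and $n=Q^6$.

In the **almost simple** type, the socle of $G$ is itself doubly transitive. It is $A_n$, or $Sp(2m,2)$ acting on the quadratic forms of one type, or one of $PSL(m,Q)$, $PSU(3,Q)$, $Sz(Q)$ and ${}^2G_2(Q)$ in its usual action.

## 3. The affine line.

**(3.1) THEOREM.** *Let $E=GF(p^k)$, and let $M$ be a nonzero space of $F$-valued functions on $E$. Suppose that $M$ is invariant under translations and under the substitutions $x\mapsto\gamma x$, where $\gamma$ runs over a subgroup of index at most $k$ in $E^\times$. If $\rho=p^{-k}\dim M$, then*
$$t(M)\le C\,p^k\,\frac{\log(2/\rho)}{k}.$$

As in the work of Kasami, Lin and Peterson [13, 14], we study the digits of exponents. If a monomial of small degree is missing from $KM$, then many of its cyclic shifts are missing too, and this should make $\rho$ small. The difficulty is that the shifts of a nearly periodic pattern overlap heavily. The next lemma identifies these patterns, and we shall avoid them by passing to a subfield. Its proof uses the isoperimetric argument of Coulhon and Saloff-Coste [5].

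**(3.2) LEMMA.** *Let a finite abelian group $Z$, written additively, act semiregularly on a finite set $Y$. Given $A\subseteq Y$ and $h\ge0$, put*
$$B=\{s\in Z:\ |A\setminus(A+s)|\le h\},$$
*and let $H=\langle B\rangle$. If $|B|>16h$, then $A$ differs in at most $2h$ points from a union of $H$-orbits.*

**Proof.** Note that $0\in B=-B$. We first observe that the $m$-fold sumset satisfies
$$|mB|\ge\min(|H|,\ m|B|/3).$$
Indeed, if $mB\ne H$, there is a geodesic $0=z_0,z_1,\dots,z_{m+1}$ in the Cayley graph of $H$ with respect to $B$. The sets $z_{3i}+B$ with $3i+1\le m$ are then disjoint subsets of $mB$.

For each $H$-orbit $O$, let $A_O$ be the smaller of $O\cap A$ and $O\setminus A$, and put $\partial_O(s)=|A_O\setminus(A_O+s)|$ for $s\in H$. Each function $\partial_O$ is subadditive, and $\sum_O\partial_O(s)\le h$ for $s\in B$. If $a=|A_O|$, we also have
$$\sum_{s\in H}|A_O\cap(A_O+s)|=a^2.$$
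Hence the average of $\partial_O$ over any subset of $H$ of size at least $2a$ is at least $a/2$.

Suppose that $a>|B|/2$, and take $m=\lceil 6a/|B|\rceil\le 8a/|B|$. Then $|mB|\ge2a$, and so $a/2\le mh\le 8ah/|B|$. This contradicts $|B|>16h$.

Thus $|B|\ge2|A_O|$ for every orbit $O$. Averaging over $B$ now gives $\sum_O|A_O|/2\le h$, as required. ∎

We also need Janson's inequality [12, Theorem 2.18]. Let $R$ be a random subset of a finite set, whose points are chosen independently, and let $(A_s)$ be a family of nonempty subsets. Put $\lambda=\sum_s\Pr(A_s\subseteq R)$. Let $\Delta$ be the sum of $\Pr(A_s\cup A_{s'}\subseteq R)$ over the ordered pairs with $A_s\cap A_{s'}\neq\emptyset$, including those with $s=s'$. Then the probability that $R$ contains none of the $A_s$ is at most $\exp(-\lambda^2/\Delta)$.

**Proof of Theorem 3.1.** Write $\Lambda=\log(2/\rho)$. Let $C_1$ be a large constant, to be chosen below, and let $j$ be the greatest integer such that $p^j\le k/(C_1\Lambda)$. The theorem is trivial when $j$ is bounded above, so we assume that $j$ is large in terms of $p$. It suffices to prove that $t(M)\le p^{k-j}$.

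Put $D=(p-1)j$ and $\theta=1-1/p$. Let $b$ be the least integer such that $\theta^bD^2\le1$, so that $b=O(\log j)$. Let $N$ be the product of the integers from $D-3b$ to $D+2b$, all of which are positive, and put
$$k'=k/\gcd(k,N).$$
Since $\log N=O((\log j)^2)$ and $k\ge p^j$, we have $k'\ge j$.

For $i\in\mathbb Z/k$, let $x_i$ be the function $x^{p^i}$ on $E$. The monomials $x^u=\prod x_i^{u_i}$, with $0\le u_i<p$, form a basis for the $K$-valued functions on $E$. Call $|u|=\sum u_i$ the degree of $x^u$. Order the monomials first by degree and then lexicographically, and let $T$ be the set of leading exponents of the nonzero members of $KM$. Thus $|T|=\rho p^k$.

We claim that $T$ is closed under decreasing a coordinate. Let $g\in KM$ have top homogeneous part $g_0$, of degree $m$. Then $g(x+a)-g(x)$ has degree less than $m$, and its part of degree $m-1$ is $\sum_i a^{p^i}\partial g_0/\partial x_i$. The vectors $(a^{p^i})_i$ for $a\in E$ span $K^k$, so each nonzero $\partial g_0/\partial x_i$ is the top part of a member of $KM$. If $x^u$ is the leading monomial of $g$ and $u_i>0$, the leading monomial of this derivative is $x^u/x_i$. This proves the claim.

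Next, we show that

$$\text{if } u\in T \text{ and } |u|\le D,\text{ then } x^u\in KM.\tag{1}$$

It is enough to show that distinct monomials $x^u$ and $x^v$ of degree at most $D$ afford distinct characters of the given subgroup of $E^\times$. There is a cyclic run of $r\ge k/(2D)-1$ positions where both $u$ and $v$ vanish. After applying a power of the Frobenius map, we can assume that these are the top positions. The integers $\sum u_ip^i$ and $\sum v_ip^i$ are then distinct and less than $p^{k-r}$. Since $D=O(\log k)$ and $k$ is large, $p^{k-r}\le(p^k-1)/k$, which is at most the order of the subgroup. This proves (1).

Call $u$ **admissible** if $|u|\le D$ and the sum of the $u_i$ over each residue class modulo $k'$ is less than $p$. Our main claim is that $x^u\in KM$ for every admissible $u$.

Suppose that this fails for $u$. Then $u\neq0$, by (1). Taking $q$th powers permutes $KM$ and shifts exponents cyclically by $f$ places. By (1), therefore, no shift of $u$ by a multiple of $f$ lies in $T$. Consequently, no member of $T$ dominates such a shift coordinatewise.

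Let $Y=(\mathbb Z/k)\times\{1,\dots,p-1\}$, and form a random subset $R$ by including each point $(i,a)$ independently, with probability $(p-a)/(p-a+1)\le\theta$. Let $v_i$ be the largest $a\ge0$ such that $(i,1),\dots,(i,a)$ all lie in $R$. The vector $v$ is uniformly distributed, and it dominates $u$ exactly when $R$ contains
$$A=\{(i,a):\ a\le u_i\}.$$
We have $|A|=|u|$. By concavity of the logarithm,
$$\mu:=\Pr(A\subseteq R)=\prod_i(1-u_i/p)\ \ge\ p^{-|A|/(p-1)}.$$
Define
$$\Sigma=\sum_s\theta^{|A\setminus(A+s)|},$$
where the sum is over the elements $s\in\mathbb Z/k$ such that $A+s$ meets $A$. There are at most $D^2$ of these.

Apply Janson's inequality to the shifts of $A$ by the multiples of $f$, of which there are at least $k/f$. (If shifts coincide, they do so with equal multiplicities, and this does not affect $\lambda^2/\Delta$.) We obtain
$$\rho\le\exp\Bigl(-\frac{k\mu}{f\,\Sigma}\Bigr).\tag{2}$$

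We assert that $\mu/\Sigma\ge cp^{-j}$, where $c$ is independent of $C_1$. If $|A|<D-b$, then
$$\mu\ge p^{-j}p^{b/(p-1)}\ge p^{-j}\theta^{-b}\ge p^{-j}D^2,$$
and the assertion follows because $\Sigma\le D^2$.

Suppose, then, that $D-b\le|A|\le D$. Let $0\le h\le b$, and define $B$ and $H$ as in Lemma 3.2, with $Z=\mathbb Z/k$. Assume that $|B|\ge16h+p$. Then $A$ differs in at most $2h$ points from a union $A'$ of $H$-orbits. Since $D-3b\le|A'|\le D+2b$, the order of $H$ divides $N$. It also divides $k$, and so $H$ consists of multiples of $k'$. But an orbit in $A'$ contains at least $|H|-2h\ge p$ points of $A$, and these all lie over one residue class modulo $k'$. This contradicts admissibility.

Thus $|B|<16h+p$ for every $h\le b$, and so
$$\Sigma\le\sum_{h\ge0}(16h+p)\theta^h+D^2\theta^b\le C.$$
As $\mu\ge p^{-j}$, our assertion holds in this case too.

Now (2) yields $\Lambda>ckp^{-j}/f\ge cC_1\Lambda/f$, which is false if $C_1$ is large enough. The main claim follows.

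Finally, let $y$ be the trace of $x$ to the subfield $GF(p^{k'})$. Then $y^{p^i}$ is the sum of the $x_{i'}$ with $i'\equiv i\pmod{k'}$. A basis monomial of degree at most $D$ on the subfield therefore pulls back to a combination of admissible monomials, and so it pulls back into $KM$.

Since $k'\ge j$, we can choose independent $GF(p)$-linear forms $L_1,\dots,L_j$ on the subfield. The function $\prod_i(1-L_i^{p-1})$ has degree at most $D$, because reduction to basis monomials never increases degrees. Its pullback lies in $KM$ and has support of size $p^{k-j}$. ∎

## 4. The natural characteristic.

We return to the notation of Section 2.

**(4.1) LEMMA.** *Suppose that a $p$-subgroup $P$ of $G$ acts regularly on a subset $X\subseteq S$ and fixes all other points. Let $\Phi\triangleleft P$, and let $\tau\in G$ normalize $P$ and $\Phi$ and fix a point of $X$. Assume that $P/\Phi$ can be identified with $GF(p^k)$ so that $\tau$ acts as multiplication by a generator of a subgroup of index at most $k$ in $GF(p^k)^\times$. Then $t\le Cn\log(2n/d)/k$.*

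**Proof.** The preimage of $P$ in $\Gamma$ is $P\times F^\times$, so we can view $P$ as a subgroup of $\Gamma$. It fixes the basis vectors outside $X$. Let $s_0\in X$ be fixed by $\tau$, and use the vectors $s_0g$, for $g\in P$, as the basis of $F[X]$. This identifies $F[X]$ with $F[P]$, and a lift of $\tau$ acts as conjugation followed by a scalar.

Let $M'$ be the projection of $M$ to $F[X]$. By Lemma 2.1(b), $\dim M'\ge|P|d/n$. The fixed space of a $p$-group $\Phi$ on a module in characteristic $p$ has at least $1/|\Phi|$ of the dimension of that module. Hence the $\Phi$-fixed vectors in $M'$ form a space of functions on $P/\Phi$ of dimension at least $p^kd/n$.

By Theorem 3.1, there is a nonzero $v\in M'$ with support of size at most $\varepsilon|X|$, where $\varepsilon=C\log(2n/d)/k$. We can assume that $\varepsilon<1$, and then $vg\ne v$ for some $g\in P$. If $w\in M$ projects to $v$, then $w-wg=v-vg$, and so $t\le2\varepsilon|X|$. ∎

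**(4.2) COROLLARY.** *Inequality $(*)$ holds if $G$ is affine and $n$ is a power of $p$. It also holds if the socle of $G$ is $PSL(m,Q)$, $PSU(3,Q)$, $Sz(Q)$ or ${}^2G_2(Q)$, where $Q$ is a power of $p$.*

**Proof.** In each case we apply Lemma 4.1 with $k\ge c\log n$.

In the affine case, take $P=V$. If $H\subseteq\Gamma L(1,n)$, then $H\cap GL(1,n)$ has index at most $\log_pn$ in $GL(1,n)$, and we take $\Phi=1$.

For $SL(m,Q)$, let $\Phi$ be a subspace of dimension $1$, and for $Sp(2m,Q)$, let it be a maximal totally isotropic subspace. In both cases, the stabilizer of $\Phi$ induces the full general linear group on $V/\Phi$, and we choose $\tau$ to induce a Singer cycle. For $G_2(Q)$, let $\Phi$ be a hyperplane. Since the group is transitive on nonzero linear functionals, the stabilizer of $\Phi$ induces $GL(1,Q)$ on $V/\Phi$.

For $PSL(m,Q)$, let $P$ be the group of elations with a given axis, and let $X$ be the complement of that axis. If $m=2$, take $\Phi=1$, and let $\tau$ generate the group of squares. If $m\ge3$, the normalizer of $P$ in the stabilizer of a point of $X$ induces at least $SL(m-1,Q)$ on $P$, and we proceed as in the previous paragraph.

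For the last three families, let $P$ be a Sylow $p$-subgroup of the socle, and take $\Phi=P'$. The quotients $P/\Phi$ are $GF(Q^2)$, $GF(Q)$ and $GF(Q)$, respectively. A two-point stabilizer in the socle acts on them as a multiplicative subgroup of index $\gcd(3,Q+1)$, $1$ and $1$, respectively. ∎

## 5. Affine groups in other characteristics.

**(5.1) THEOREM.** *Inequality $(*)$ holds if $G=VH$ is affine and $V$ is an $\ell$-group for a prime $\ell\neq p$.*

**Proof.** If two elements of $G$ commute, the commutator of their lifts to $\Gamma$ is a scalar. This defines a bimultiplicative form $\beta$ on each abelian subgroup of $G$, and $\beta$ is invariant under conjugation. Since $H$ is transitive on the nonzero elements of $V$, the form on $V$ is either trivial or nondegenerate.

Suppose first that it is trivial. The preimage of $V$ is then abelian, and $K[S]$ is the sum of $n$ distinct linear characters of this preimage. These characters form an affine space over $V^*={\rm Hom}(V,K^\times)$, on which $H$ acts by affine maps. The submodule $KM$ corresponds to an $H$-invariant subset $T$ of size $d$. If $T$ contains a coset of a subgroup $W\subseteq V^*$, then a suitable sum of the corresponding eigenvectors is supported on the annihilator of $W$. In that case, $t\le n/|W|$.

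For $\ell=2$, we use the argument of Szemerédi's cube lemma. A set of density $\delta$ with at least two elements meets one of its nontrivial translates in a set of density at least $\delta^2/2$. Pass to the quotient by this translation and repeat. After $i$ steps, we have a set of density at least $2(d/2n)^{2^i}$ in a space of size $n/2^i$, whose full preimage lies in $T$. We can continue as long as $(2n/d)^{2^{i+1}}\le n$. Thus $T$ contains a coset of size $2^j$, where $2^{j+1}\log(2n/d)>\log n$, and $(*)$ follows.

For odd $\ell$, we show that $H$ fixes a point of the affine space. A nontrivial normal $\ell'$-subgroup of $H$ has a unique fixed point, and this settles every case except $SL(m,Q)$ with $m$ odd. In that case, let $o$ be the unique fixed point of the diagonal subgroup with entries $\pm1$. The fixed set of ${\rm diag}(-1,\dots,-1,1)$ is an affine line through $o$. The evident subgroup $SL(m-1,Q)$ acts on this line by translations, and since it is perfect, it fixes $o$. Two such subgroups generate $SL(m,Q)$, so $o$ is the unique fixed point of $SL(m,Q)$ and is fixed by $H$.

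Now $H$ is transitive on the other $n-1$ characters. Either $d=1$, or else $d\ge n-1$ and $t\le2$. In both cases, Lemma 2.1(d) applies.

Suppose next that $\beta$ is nondegenerate on $V$, so that $V\cong V^*$ as $H$-modules. If $H\subseteq\Gamma L(1,n)$, a generator of $H\cap GL(1,n)$ is then Galois conjugate to its inverse. Its order is thus at most $\sqrt n+1$, which is impossible for large $n$. Also, $SL(m,Q)$ with $m\ge3$ cannot occur, since the stabilizer of a nonzero vector fixes no nonzero functional.

This leaves $Sp(2m,Q)\supseteq SL(2,Q^m)$ and $G_2(Q)\supseteq SL(3,Q)\supseteq SL(2,Q)$. Thus $H$ contains a subgroup $SL(2,r)$ with $r\ge n^{1/6}$, for which $V$ is the direct sum of one or two natural modules and a trivial module, possibly zero.

Let $A\cong GF(r)$ be a root subgroup of $SL(2,r)$, and put $L=[V,A]$. An element $a\in A$ acts by $v\mapsto v+a\,y(v)$, where $y:V\to L$ is surjective and vanishes on $L$. The subgroup $B=L\times A$ of $G$ is abelian, and we claim that $\beta$ is trivial on it.

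It is trivial on $A$ because $A$ fixes a point of $S$. It is trivial on $L$ because $[V,A]$ is orthogonal to the fixed space of $A$. Conjugation by the diagonal torus gives $\beta(z^2a,zl)=\beta(a,l)$ for $z\in GF(r)^\times$. If this pairing were nontrivial, comparison of eigenvalues would show that $r-1$ divides $2\ell^i+1$ for some $i$ with $\ell^i<r$. This is impossible for $r>4$, and the claim follows.

The preimage of $B$ is therefore an abelian $p'$-group. Let $m_\chi$ be the multiplicities of its characters in $K[S]$. The $B$-orbits are the cosets of $L$, and each affords a given character at most once. Hence $t\le m_\chi|L|$ for every $\chi$ that occurs in $KM$, and so
$$td\le|L|\sum_\chi m_\chi^2.$$
The sum is the dimension of the centralizer algebra, which is at most the number of $B$-orbits on $S\times S$. A nonidentity element of $B$ fixes at most $n/|L|$ points, and counting orbits by fixed points gives
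$$td\le|L|\Bigl(\frac{n^2}{r|L|}+\frac{n^2}{|L|^2}\Bigr)\le\frac{2n^2}{r}.$$
Lemma 2.1(d) completes the proof. ∎

## 6. The remaining almost simple groups.

**(6.1) LEMMA.** *Inequality $(*)$ holds if the socle of $G$ is $A_n$ or $Sp(2m,2)$.*

**Proof.** For $A_n$, let $g$ be the commutator of lifts of $(1\,2\,3)$ and $(1\,2\,4)$. It moves a point and fixes all but four basis vectors. If $g$ acts nontrivially on $M$, then $t\le4$. Otherwise, there is a two-term relation, and $d=1$.

For large $m$, the group $Sp(2m,2)$ has trivial Schur multiplier, and so it lifts to $\Gamma$. Here $S$ consists of the $2^{m-1}(2^m\pm1)$ quadratic forms of one type that polarize to the symplectic form. The transvection with center $a$ fixes a form $\varphi$ if $\varphi(a)=1$, and it sends $\varphi$ to $\varphi+\langle a,\cdot\rangle$ otherwise.

The group is transitive on the pairs $(\varphi,a)$ with $\varphi(a)=1$. Hence the lifted transvections all act at their fixed points by the same sign. Multiplying by this sign, we obtain involutions $\sigma_a$ that fix the corresponding basis vectors.

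Fix a maximal totally isotropic subspace $L$. The $\sigma_a$ with $a\in L$ commute. Each form restricts to a linear function on $L$, and the fibers of this restriction map are preserved by the $\sigma_a$. Each fiber has at most $2^m$ points.

Put $j=\lceil m/4\rceil$, and consider the operators $\prod_{i=1}^j(1-\sigma_{a_i})$, where $a_1,\dots,a_j\in L$ are independent. The image of such an operator is supported on the fibers where every $a_i$ has value $0$. If one of these operators is nonzero on $M$, it follows that $t\le2^{2m-j}$.

Suppose that they all annihilate $M$. Consider the fiber over a nonzero linear function, and let $a_1,\dots,a_{m-1}$ be a basis for its kernel. Adding $\langle a,\cdot\rangle$ preserves the type of $\varphi$ exactly when $\varphi(a)=0$. The points of the fiber are therefore
$$\varphi_I=\varphi+\sum_{i\in I}\langle a_i,\cdot\rangle,\qquad I\subseteq\{1,\dots,m-1\}.$$
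If $w\in M$ and $|I|\ge j$, the equation $w\prod_{i\in I}(1-\sigma_{a_i})=0$ expresses the coordinate of $w$ at $\varphi_I$ in terms of its coordinates at the $\varphi_J$ with $J\subsetneq I$. Thus
$$d\le2^m+2^m\sum_{i<j}\binom{m-1}{i}\le2^m(1+2^{0.82m}).$$
In either case, Lemma 2.1(d) applies. ∎

For the rest of this section, the socle is $PSL(m,Q)$, $PSU(3,Q)$, $Sz(Q)$ or ${}^2G_2(Q)$, and $Q$ is a power of a prime $\ell\ne p$. As $n$ is large, its universal central extension is $SL(m,Q)$, $SU(3,Q)$, $Sz(Q)$ or ${}^2G_2(Q)$. This group maps to $\Gamma$, and we work with its action. We can assume that $M\ne F[S]$.

Let $U$ be the group of transvections with a given axis in the linear case, and a Sylow $\ell$-subgroup in the other cases. It is regular on a subset $X$ and fixes the remaining points. It also fixes the corresponding basis vectors, because the abelianization of a point stabilizer has order prime to $\ell$. As in Section 4, we identify $K[X]$ with $K[U]$. Each nontrivial linear character of $U$ occurs exactly once in $K[S]$.

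**(6.2) LEMMA.** *If the socle is $PSL(m,Q)$ with $m\ge3$, then $d=1$ or $t\le2$.*

**Proof.** If $U$ acts trivially on $M$, there is a two-term relation. Otherwise, $KM$ contains a nontrivial character of $U$. Since $SL(m-1,Q)$ permutes these characters transitively, $KM$ contains the augmentation ideal of $K[U]$. ∎

In the other cases, $U$ fixes a single point $\infty$, and we have the following fact.

$$\text{The $U$-fixed space of $M$ is spanned by one vector, with no zero coordinates.}\tag{3}$$

To see this, note that the $U$-fixed space of $F[S]$ is spanned by the basis vector at $\infty$ and the sum over $X$. The first of these is not in $M$. On the other hand, averaging over $U$ yields a fixed vector in $M$ with nonzero coordinate at $\infty$. This proves (3), and the same argument applies to every nonzero proper submodule of $K[S]$.

**(6.3) LEMMA.** *If the socle is $PSL(2,Q)$, then $d=1$, or $t\le2$, or $M$ is a quadratic residue module.*

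**Proof.** The nontrivial characters of $U\cong GF(Q)$ that occur in $KM$ are indexed by a union of square classes. If none occurs, then $d=1$, and if all occur, then $t\le2$. Otherwise, $Q$ is odd and exactly one class occurs. Rescaling at $\infty$ turns the vector in (3) into the all-ones vector. ∎

**(6.4) LEMMA.** *Inequality $(*)$ holds if the socle is $Sz(Q)$ or ${}^2G_2(Q)$.*

**Proof.** The module $K[S]$ is induced from a linear character $\lambda$ of a Borel subgroup. A torus acts on the basis vector at $\infty$ by $\lambda$, and on the sum over $X$ by $\lambda^{-1}$. By (3), therefore, $\lambda^2=1$.

The decomposition numbers are given by Burkhardt [3] for $Sz(Q)$. For ${}^2G_2(Q)$, they are given by Hiss [9] when $p$ is odd, and by Landrock and Michler [17] when $p=2$, in which case $\lambda=1$. They show that $K[S]$ has a composition factor of dimension $n-O(Q^{3/2})$ in the Suzuki case and $n-O(Q^{5/2})$ in the Ree case.

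Hence either $d=O(n^{5/6})$, or $t\le n+1-d=O(n^{5/6})$. Now apply Lemma 2.1(d). ∎

For the unitary groups we give a direct argument.

**(6.5) LEMMA.** *If the socle is $PSU(3,Q)$, then $t\le2Q^2$ or $d\le3Q^2$.*

**Proof.** Let $Z=U'$, which is the center of $U$ and has order $Q$. A torus acts on $U/Z\cong GF(Q^2)$ by a group of multiplications that contains $GF(Q)^\times$. If a nontrivial linear character of $U$ occurs in $KM$, then so do all the nontrivial members of a group of $Q$ such characters. In that case, $KM$ contains the difference of the sums over two cosets of a subgroup of index $Q$ in $U$, and so $t\le2Q^2$.

Suppose that no nontrivial linear character occurs. Over $K$, the monomial action extends to $GU(3,Q)$, since the inducing character extends to its Borel subgroup. The sum of the translates of $KM$ under this Borel subgroup is a $GU(3,Q)$-submodule, and it still involves no nontrivial linear character of $U$. It suffices to bound its dimension, so we now call this submodule $M$.

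A **chord** is the set of $Q+1$ isotropic points in a nondegenerate subspace of dimension $2$. The chords through $\infty$ are obtained by adjoining $\infty$ to the $Z$-orbits on $X$. If $w\in M$, its average over $Z$ is fixed by $U$. By (3), each coordinate of this average is a fixed multiple of the coordinate of $w$ at $\infty$. It follows that every chord $\mathcal C$ supports a relation. Let $R_{\mathcal C}$ be the space spanned by these relations.

For $\omega\in\mathcal C$, let $Z_\omega$ be the conjugate of $Z$ that fixes $\omega$. The stabilizer of $\mathcal C$ and $\omega$ is transitive on the nontrivial characters of $Z_\omega$. If $Z_\omega$ acts nontrivially on $R_{\mathcal C}$, there is thus a two-term relation, and $d=1$.

We can assume, then, that $R_{\mathcal C}$ is fixed pointwise by the subgroup $SU(2,Q)$ generated by the $Z_\omega$. This subgroup is transitive on $\mathcal C$, so $\dim R_{\mathcal C}=1$. The stabilizer $GU(2,Q)\times GU(1,Q)$ of $\mathcal C$ acts on $R_{\mathcal C}$ by a character that is trivial on $SU(2,Q)$.

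In standard coordinates, the points of $X$ are the points $(1,u,z)$ with $z+z^Q+u^{Q+1}=0$, and $u$ is the coordinate on $U/Z$. Let $\tau={\rm diag}(1,\zeta,1)$, where $\zeta$ has order $Q+1$. Fixing a value of $z$ with nonzero trace defines a $\tau$-invariant chord.

For each such chord, $\tau$ has determinant $\zeta$ on its span and acts trivially on the orthogonal complement. Since all chords are conjugate, $\tau$ has the same eigenvalue on all of the corresponding relations. Choose one $z$ for each nonzero trace. We obtain $Q-1$ relations in one eigenspace of $\tau$, whose supports map injectively to disjoint subsets of $U/Z$.

Using the dual basis, identify the span of the relations supported on $X$ with a right ideal $I$ of $K[U]$. Then $d\le1+{\rm codim}\,I$, and $\tau$ acts on $K[U]$ as conjugation followed by a scalar. The algebra $K[U]$ is the direct sum of $K[U/Z]$ and $Q-1$ algebras ${\rm End}(W)$, where $\dim W=Q$.

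Fix one of the latter summands. The component of $I$ in it is the annihilator of a subspace $W_0\subseteq W$, and so it has codimension $Q\dim W_0$. We claim that $\dim W_0\le2$.

Conjugation by $\tau$ on ${\rm End}(W)$ is induced by an operator $\sigma$ on $W$, which preserves $W_0$ and can be scaled so that $\sigma^{Q+1}=1$. Coset representatives for $Z$ in $U$ give a basis of ${\rm End}(W)$, which $\tau$ permutes monomially with $Q$ orbits. Every eigenspace of $\tau$ on ${\rm End}(W)$ therefore has dimension at most $Q$. In particular, this holds for the centralizer of $\sigma$, so $W$ is a cyclic module for
$$\mathcal A=K[x]/(x^{Q+1}-1),$$
where $x$ acts as $\sigma$.

Our chord relations give $Q-1$ independent elements of one eigenspace $\mathcal E$, and these annihilate $W_0$. The restrictions to $W_0$ of the members of $\mathcal E$ thus form a space of dimension at most $1$.

On the other hand, $\mathcal E={\rm Hom}_{\mathcal A}(W,W')$, where $W'$ is obtained from $W$ by multiplying $\sigma$ by a $(Q+1)$th root of unity. Both $W$ and $W'$ are cyclic of dimension $Q$, so we can identify them with ideals of codimension $1$ in $\mathcal A$. Multiplication by any element of $W'$ is then a member of $\mathcal E$. Since $W_0$ is a principal ideal, its annihilator in $\mathcal A$ has codimension $\dim W_0$. The restrictions of these multiplications to $W_0$ therefore form a space of dimension at least $\dim W_0-1$. This proves the claim.

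We conclude that $d\le1+Q^2+2Q(Q-1)\le3Q^2$. ∎

**Proof of Theorem B.** The affine groups are covered by Corollary 4.2 and Theorem 5.1. The almost simple groups are covered by Corollary 4.2 and Lemmas 6.1 through 6.5, together with Lemma 2.1(d). The only exception is the one in Lemma 6.3. ∎

## 7. Quadratic residue modules.

**Proof of Corollary C.** The *heart* of a permutation module is the space of vectors with coordinate sum zero, modulo the constant vectors that it contains. By [20], the heart for $PSL(2,Q)$ on the projective line is irreducible in every odd characteristic. The permutation module therefore has a composition factor of dimension at least $n-2$. For large $n$, it has no submodule of dimension $n/2$, and so the exception in Theorem B does not occur. ∎

**Proof of Theorem D.** Let $\ell\ne p$ be an odd prime. Quadratic residue codes of length $\ell$ are defined over $F$ exactly when $q$ is a square modulo $\ell$. By the Gleason–Prange theorem (see [10]), their extensions admit monomial groups that induce $PSL(2,\ell)$. This proves one implication.

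For the converse, consider a doubly transitive family with $d\ge\varepsilon n$ and $t\ge\varepsilon n$. By Theorem B, we can assume that its members are quadratic residue modules. Write $Q=\ell^k$ with $\ell$ prime. Then $KM$ contains the functions $\psi_0({\rm Tr}(ax))$, extended by zero at $\infty$, for all $a$ in a square class $\Omega$. Here $\psi_0$ is a nontrivial character of $GF(\ell)$.

Let $W$ be an additive subgroup of $GF(Q)$ of order $w$. By Weil's bound [18, Chapter 5], the number of elements $a$ with $a+W\subseteq\Omega$ is at least $2^{-w}Q-w\sqrt Q$. When this is positive, summing the characters in such a coset gives $t\le Q/w$. If $\ell$ were bounded along a subsequence, we could let $w\to\infty$, which is a contradiction. Thus $\ell\to\infty$.

If $k$ is even, then $\Omega$ is invariant under multiplication by $GF(\sqrt Q)^\times$. It contains all the nonzero elements of an additive subgroup of order $\sqrt Q$, and so $t\le2\sqrt Q$. We can therefore assume that $k$ is odd.

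Taking $q$th powers of coordinates preserves $KM$, and hence $q\Omega=\Omega$. Since $k$ is odd, $q$ is a square modulo $\ell$, and $\Omega\cap GF(\ell)$ is a square class of $GF(\ell)$. Let $M_0$ be the corresponding extended quadratic residue code of length $\ell+1$ over $F$.

By transitivity, some vector of smallest support in $M_0$ vanishes at $\infty$. This vector is a combination of the functions $\psi_0(ay)$ with $a\in\Omega\cap GF(\ell)$, so its pullback by the trace lies in $KM$. Thus
$$\varepsilon Q\le t(M)\le t(M_0)\,Q/\ell,$$
and the codes $M_0$ form a good family. ∎

## 8. Further remarks and questions.

The case left open is that of the quadratic residue modules. If they include a good family, then puncturing the codes in Theorem D gives good cyclic codes of prime length, which are the codes sought in [7]. If they do not, then no good family over $F$ is doubly transitive.

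The constant in $(*)$ must depend on $F$. Indeed, when $n=q$, the Reed–Solomon codes are invariant under $AGL(1,q)$ and attain equality in Lemma A. By Lemma E, the constant is at least a fixed multiple of $\log q$. Is that its correct order? Our proof of Theorem 3.1 requires $k$ to be large in terms of $p$, and so it does not answer this question.

Finally, one can ask about primitive groups of bounded rank. Here the quadratic residue codes are joined by the higher power residue codes of prime length, whose minimum distances are also unknown. It seems possible that an analogue of Theorem D holds for these groups, with the power residue codes in place of the quadratic ones.
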